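# Exact Energy–Throughput Limits of Interactive Multiple Access with Short Payloads for M2M Communications

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a fading uplink on which a large number of devices, proportional to the number of channel uses, each deliver a fixed number of bits. We determine exactly the least energy with which an interactive protocol can do so reliably. For every payload size, including one bit, and at every load, the answer is the Shannon limit for coordinated transmission of infinitely long payloads. With equal path gains it is $E_b/N_0=(2^S-1)/S$ at spectral efficiency $S$. Without feedback, the required energy grows without bound as the error probability vanishes. The limit is approached using matched filters, successive cancellation, and a number of downlink bits per device that does not grow with the system size. We also obtain the exact limit for unequal path gains, for random arrivals, and, with equal gains, for correlated payloads and arrivals. For one-bit payloads at one bit per channel use and error probability $10^{-3}$, interaction saves at least 6.7 dB over every one-stage design.

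## I. Introduction

Machine-to-machine (M2M) traffic consists of very short messages from very many devices. Classical multiple access theory assumes a few users with long messages, so it does not say how many such devices a cell can support or how much energy each needs. Dhillon, Huang, Viswanathan and Valenzuela [1] studied this question by comparing a one-stage design, in which devices simply transmit, with a two-stage design, in which the base station first identifies and schedules them. Their analysis assumes capacity-achieving codes, which a short payload does not permit. This paper asks what the best protocol with any number of stages can achieve when the payload really is short.

### A. Related Work

The problem has been approached from three directions.

First, the many-user channel without feedback was formulated in [2], [3]. In the model of [3], the payload is fixed and the number of devices grows linearly with the blocklength. Upper and lower bounds on the energy per bit are given in [3]–[6], including for quasi-static fading [5]. These bounds do not coincide at a fixed payload. They do show a short-payload penalty, since even an isolated device needs unbounded energy for vanishing error. Scaling laws under the requirement that all devices be decoded correctly appear in [7].

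Second, feedback removes this penalty for an isolated device with unlimited bandwidth. Polyanskiy, Poor and Verdú [8] showed that $-1.59$ dB is then achievable for every payload size, by repeatedly sending the receiver's estimation error as in [9]. Such a scheme uses many channel dimensions per bit, so it does not by itself support a positive spectral efficiency.

Third, the feedback sum capacity of the symmetric Gaussian multiple access channel is known for long messages [10]–[12], and its behavior for many users is studied in [13]. In these results the message length tends to infinity before the number of users does. For massive access, feedback has been used for scheduling [14] and acknowledgement [15]. We know of no earlier exact characterization of the energy–throughput tradeoff at a fixed payload in the regime of [3].

### B. Contributions

*Exact limit for every payload:* Theorem 1 gives the minimum energy over all interactive protocols as an explicit integral. It depends on the payload only through its entropy. The converse is the classical polymatroid argument [16], together with the observation that fast phase variations prevent beamforming [17]. The new part is achievability.

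*An efficient protocol:* We superpose many low-rate layers, as in [18], and let each device run a quantized version of the scheme of [8]. These two ideas conflict. A device needs feedback many times before it can be decoded, but useful feedback is available only after the layers above it have been decoded and cancelled. We resolve this by nesting time scales: a complete protocol for the upper layers runs inside each single round of the layer below.

*Correlated devices:* Theorem 2 shows that, with equal gains, the same limit holds for dependent payloads and arrivals, with the joint entropy in place of the sum of the entropies.

Our exact results concern the uplink energy, and the downlink is not charged. They do not settle the problem without feedback, or the problem in which the phases are stable enough for devices to beamform.

## II. System Model

**Table I: Notation**

| Notation | Description |
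|---|---|
| $N$; $n$; $\mu$ | Number of devices; complex channel uses; limit of $N/n$ |
| $W_i$; $M$; $H$ | State of device $i$; alphabet size; entropy per device in nats |
| $g_i=G(i/N)$ | Path gain of device $i$ |
| $h_{i,t}$; $s_{i,t}$ | Small-scale fading; public spreading symbol |
| $E$; $\epsilon$ | Energy and error probability per device |
| $H_b(\cdot)$; $\lVert\cdot\rVert$ | Binary entropy in nats; Euclidean or operator norm |

The base station receives
$$Y_t=\sum_{i=1}^N\sqrt{g_i}\,h_{i,t}X_{i,t}+Z_t,\qquad t=1,\dots,n,$$
where the $Z_t$ are i.i.d. $\mathcal{CN}(0,1)$. The path gains are $g_i=G(i/N)$, where $G:[0,1]\to(0,\infty)$ is nondecreasing and known to all. The $h_{i,t}$ are i.i.d., and are either $\mathcal{CN}(0,1)$ (Rayleigh fading) or uniform on the unit circle (phase fading). The base station learns $h_{\cdot,t}$ together with $Y_t$.

Device $i$ holds a state $W_i$ from a fixed alphabet of size $M$. Except in Section IV, the states are i.i.d., with full support and entropy $H>0$.

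**Example 1 (Payloads and arrivals).** If every device has $k$ uniform bits, then $H=k\ln2$. If a device is idle with probability $1-\alpha$ and otherwise has $k$ uniform bits, then $H=H_b(\alpha)+\alpha k\ln2$. In the second case, recovering the states includes identifying the active devices.

In an *interactive protocol*, the base station may send arbitrary error-free messages after each channel use. The input $X_{i,t}$ depends on $W_i$, on the messages received so far, and on public and private randomness. At the end, the base station outputs estimates $\hat W_i$. The energy and error probability per device are
$$E=\frac1N\sum_{i,t}\mathbb E|X_{i,t}|^2,\qquad \epsilon=\frac1N\sum_i\mathbb P(\hat W_i\ne W_i).$$
As in [8], energy is measured in expectation. Idle devices may transmit, and their energy is counted.

**Definition 1 (Minimum energy).** $E^*(\mu,\epsilon)$ is the infimum of $\limsup E$ over sequences of protocols with $N\to\infty$, $N/n\to\mu$ and limiting error probability at most $\epsilon$. We set $E^*(\mu)=\lim_{\epsilon\downarrow0}E^*(\mu,\epsilon)$.

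Our protocols use $s_{i,t}=1$ under Rayleigh fading, and i.i.d. $\mathcal{CN}(0,1)$ symbols $s_{i,t}$ under phase fading. In both cases $\mathbb E|s_{i,t}|^2=1$, and the *signatures* $h_{i,t}s_{i,t}$ are i.i.d. $\mathcal{CN}(0,1)$. We label the states by distinct strings in $\{\pm1\}^d$, where $d=\lceil\log_2M\rceil$.

## III. Independent Payloads

This section contains the main result. We state it, develop the protocol in three lemmas, and then give the converse and achievability arguments.

### A. Minimum Energy

**Theorem 1.** For every state distribution and every $\mu>0$,
$$E^*(\mu)=H\int_0^1\frac{e^{\mu Hu}}{G(u)}\,du. \tag{1}$$
Any energy above (1) and any positive error probability are achieved with $O(Nn)$ arithmetic operations, using a number of feedback rounds and of feedback bits per device that is bounded independently of $N$.

**Remark 1.** For $G\equiv1$, (1) equals $(e^{\mu H}-1)/\mu$. For uniform $k$-bit payloads and $S=\mu k$, this is $E_b/N_0=(2^S-1)/S$, whatever the value of $k$. Randomly permuting the roles of the devices then gives each of them the same expected energy.

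### B. Single-Device Code and Matched Filter

Consider the real channel $T_r=x_r+\Xi_r$, $r=1,\dots,R$, with $\Xi_r$ i.i.d. $\mathcal N(0,\frac12)$. The receiver feeds back $q(T_r)$, where $q$ is a quantizer with finitely many thresholds. Let $f_r(w)$ be the label bit of $w$ in position $r$ modulo $d$. The device sends
$$x_r=\gamma\Big(f_r(W)-\mathbb E\big[f_r(W)\mid q(T_1),\dots,q(T_{r-1})\big]\Big), \tag{2}$$
so $|x_r|\le2\gamma$. The receiver makes the maximum a posteriori (MAP) decision from the quantized outputs. Write $e_r=\mathbb Ex_r^2$.

**Lemma 1 (Single-device code).** For every $\delta>0$ there exist $q$, $\gamma>0$, $c<\infty$ and $\beta\in(0,1)$ such that, for every $R$, we have $\sum_{r\le R}e_r\le H+\delta$ and the error probability is at most $c\beta^R$.

*Proof.* Let $p_j(x)=\mathbb P(q(x+\Xi)=j)$. The Fisher information
$$J=\sum_j\frac{p_j'(0)^2}{p_j(0)}=4\,\mathbb E\Big[\mathbb E[\Xi\mid q(\Xi)]^2\Big]$$
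tends to 2 as $q$ is refined. Fix $q$ with $J/2>H/(H+\delta)$.

Given the past feedback, $x_r$ has mean zero and takes at most two values. Since $p\ln p$ has second derivative $1/p$, the conditional mutual information between $W$ and $q(T_r)$ is at least
$$\sum_j\frac{\operatorname{Var}p_j(x_r)}{2\max p_j}\ \ge\ \operatorname{Var}(x_r)\sum_j\frac{\min (p_j')^2}{2\max p_j}.$$
The extrema are over $[-2\gamma,2\gamma]$, and the inequality follows from the mean value theorem. The last sum tends to $J/2$ as $\gamma\to0$, so it exceeds $H/(H+\delta)$ for small $\gamma$. The total information over all rounds is at most $H$. Hence $\sum_re_r\le H+\delta$.

Let $\pi_r$ be the posterior after round $r$, and let $w\ne w'$. In round $r$, the conditional expectation of $\sqrt{\pi_r(w)\pi_r(w')}$ equals its previous value times
$$\sum_j\sqrt{p_j(x_r(w))\,p_j(x_r(w'))}\le1.$$
If $f_r(w)\ne f_r(w')$, the two inputs differ by $2\gamma$, and by compactness this factor is at most some $\beta_0<1$. This happens at least once in every $d$ rounds. The MAP error probability is therefore at most
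$$\sum_{w\ne w'}\mathbb E\sqrt{\pi_R(w)\pi_R(w')}\le M^2\beta_0^{\lfloor R/d\rfloor}.\qquad\blacksquare$$

For a block of $m$ channel uses, *with high probability* (w.h.p.) means with probability $1-e^{-\Omega(m)}$. The next lemma uses Gaussian conditioning, as in [19]. It allows the cancellation error $\rho$ to depend on the signal being detected.

**Lemma 2 (Matched filter).** Let $A$ be an $m\times K$ matrix with i.i.d. $\mathcal{CN}(0,1/m)$ entries, and let $w\sim\mathcal{CN}(0,\sigma^2I_m)$ be independent of $A$. Let $x\in\mathbb R^K$ be fixed, with $\sigma^2$ and $\|x\|^2/m$ bounded. Put $\hat y=Ax+w+\rho$, where $\rho$ is a function of $(Ax,w)$ and of randomness independent of $(A,w)$. Then, on an enlarged probability space,
$$\operatorname{Re}(A^*\hat y)=x+\frac{\|\hat y\|}{\sqrt{2m}}\,\xi+\Delta,$$
where $\xi\sim\mathcal N(0,I_K)$ is independent of $(Ax,w,\rho)$. For each fixed $\nu>0$, w.h.p. $\|\Delta\|\le2\|\rho\|+\nu\sqrt m$.

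*Proof.* Let $v=x/\|x\|$, or any real unit vector if $x=0$, and put $a=Av$. The matrix $A(I-vv^T)$ is independent of $(a,w,\rho)$. Given these variables, the component of $\operatorname{Re}(A^*\hat y)$ orthogonal to $v$ is therefore centered Gaussian with covariance $\frac{\|\hat y\|^2}{2m}(I-vv^T)$. Normalize this component and add $\zeta v$, with $\zeta$ an independent standard normal variable, to obtain $\xi$. Then
$$\Delta=v\Big[(\|a\|^2-1)\|x\|+\operatorname{Re}(a^*w)+\operatorname{Re}(a^*\rho)-\frac{\zeta\|\hat y\|}{\sqrt{2m}}\Big].$$
For any fixed $\nu'>0$, the following hold w.h.p.: $|\|a\|^2-1|\le\nu'$, $|a^*w|\le\nu'\sqrt m$, $|\zeta|\le\nu'\sqrt m$, and $\|\hat y\|\le O(\sqrt m)+\|\rho\|$. Taking $\nu'$ small proves the claim. $\blacksquare$

### C. Nested Layers

Fix $\delta>0$ and the code of Lemma 1. Fix an integer $L>\mu(H+3\delta)$, and set
$$b=\mu/L,\qquad\eta=b(H+3\delta),\qquad\tau_\ell=(1-\eta)^{-\ell}.$$
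The devices are divided into layers $0,\dots,L-1$. A device in layer $\ell$ spreads its round-$r$ input from (2) over a sub-block of $m_r$ channel uses:
$$X_{i,t}=s_{i,t}\,x_{i,r}\sqrt{\frac{\tau_{\ell+1}}{g_im_r}}. \tag{3}$$
Its expected transmit energy is $(\tau_{\ell+1}/g_i)\,\mathbb E\sum_rx_{i,r}^2$.

**Lemma 3 (Nested layers).** Let $0\le\ell\le L$ and $\varepsilon>0$. There is a protocol for $m$ channel uses and at most $bm+o(m)$ devices from each of the layers $\ell,\dots,L-1$, with a number of rounds bounded independently of $m$, that has the following property. Suppose the output is the sum of these devices' signals and a background $w\sim\mathcal{CN}(0,\sigma^2I_m)$ that is independent of their states and signatures. Then w.h.p., uniformly in $\sigma^2\le\tau_\ell$:

1. at most $\varepsilon m$ decisions are wrong;
2. the base station reconstructs the total received signal of these devices with squared error at most $\varepsilon m$;
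3. in each layer, $\sum_{i,r}x_{i,r}^2\le(b(H+\delta)+\varepsilon)m$.

*Proof.* We use downward induction on $\ell$. For $\ell=L$ there are no devices. Assume the lemma for $\ell+1$, and write $\tau=\tau_{\ell+1}$. We choose a large $R$ and then small constants $\theta$, $\kappa$ and $\varepsilon'$, in this order.

*Protocol.* Let $e=\sum_{r\le R}e_r$ and $\omega_r=(e_r+\delta/R)/(e+\delta)$. Then $\sum_r\omega_r=1$, and
$$\omega_r\ge\frac{\delta}{R(H+2\delta)},\qquad\frac{be_r}{\omega_r}\le b(H+2\delta)=\eta-b\delta. \tag{4}$$
Split the block into sub-blocks of lengths $m_r=\omega_rm+O(1)$. Split the devices of each higher layer into $R$ batches in the same proportions.

In sub-block $r$, every device of layer $\ell$ sends its round-$r$ input according to (3). Together they produce $\sqrt\tau A_rx_r$, where $A_r$ has i.i.d. $\mathcal{CN}(0,1/m_r)$ entries. At the same time, batch $r$ of the higher layers runs the complete protocol for $\ell+1$, with tolerance $\varepsilon'$. That protocol does not use $A_r$.

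At the end of the sub-block, the base station subtracts its reconstruction of the higher layers. It is left with
$$\hat y_r=\sqrt\tau A_rx_r+w_r+\rho_r,$$
where $w_r$ is the background in the sub-block and $\rho_r$ is the reconstruction error. It forms
$$T_r=\frac{\operatorname{Re}(A_r^*\hat y_r)}{\sqrt\tau}+\sqrt{\frac{1-c_r^2}{2}}\;\xi_r',\qquad c_r=\min\Big\{1,\frac{\|\hat y_r\|}{\sqrt{\tau m_r}}\Big\},$$
where $\xi_r'$ is a standard Gaussian vector that it generates itself. It sends $q(T_{r,i})$ to device $i$.

After round $R$, it applies the decision rule of Lemma 1 to each device. It reconstructs the inputs $\hat x_{i,r}$ from its decisions and the symbols it fed back.

*Reference system.* Apply Lemma 2, conditionally on the past, to the vector $\sqrt\tau x_r$. This gives $\xi_r$ and $\Delta_r$. Define
$$\Xi_r=\big(c_r\xi_r+\sqrt{1-c_r^2}\,\xi_r'\big)/\sqrt2 .$$
The pair $(\xi_r,\xi'_r)$ is independent of $c_r$ and of the past. Thus the $\Xi_r$ are i.i.d. $\mathcal N(0,\frac12I)$ and independent of the states of layer $\ell$. Whenever $\|\hat y_r\|^2\le\tau m_r$,
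$$T_r=x_r+\Xi_r+\Delta_r/\sqrt\tau. \tag{5}$$

In the reference system, device $i$ runs the code of Lemma 1 with its true state and the noise $(\Xi_{r,i})_r$. The reference trajectories are i.i.d. across devices, so Hoeffding's inequality applies to bounded functions of them. Let $D_r$ be the set of devices whose actual and reference feedback symbols differ in some round up to $r$.

*Few devices deviate.* We show by induction on $r$ that w.h.p. $|D_r|\le r\theta m$. Suppose this holds for $r-1$. Outside $D_{r-1}$, the actual and reference inputs agree in round $r$. Hence w.h.p.
$$\|x_r\|^2\le(be_r+\theta+4\gamma^2R\theta)m.$$
By (4), for small $\theta$ this gives $\|x_r\|^2/m_r\le\eta-b\delta/2$.

Given the past, the higher layers see the background $\sqrt\tau A_rx_r+w_r$. It is i.i.d. Gaussian and independent of their states and signatures. Its variance is at most
$$\tau(1-\eta)+\tau(\eta-b\delta/2)=\tau(1-b\delta/2).$$
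The lemma for $\ell+1$ therefore applies, and w.h.p. $\|\rho_r\|^2\le\varepsilon'm_r$. For small $\varepsilon'$, it follows that w.h.p. $\|\hat y_r\|^2\le\tau m_r$, so (5) holds. Lemma 2 with $\nu=\sqrt{\varepsilon'}$ gives $\|\Delta_r\|\le3\sqrt{\varepsilon'm}$ w.h.p.

By (5), a device outside $D_{r-1}$ can enter $D_r$ in only two ways.

- Its reference output is within $\kappa$ of a threshold of $q$. This has probability $O(\kappa)$, so for small $\kappa$ it affects at most $\theta m/2$ devices w.h.p.
- It has $|\Delta_{r,i}|>\kappa$. This affects at most $9\varepsilon'm/\kappa^2$ devices, which is at most $\theta m/2$ for small $\varepsilon'$.

This completes the induction on $r$.

*Conclusions.* For small $\theta$, the number of wrong decisions in layer $\ell$ is w.h.p. at most
$$(bc\beta^R+\theta+R\theta)m\le2bc\beta^Rm.$$
The higher layers add at most $\varepsilon'm$. This proves 1 for large $R$ and small $\varepsilon'$.

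The reconstruction error in sub-block $r$ is $\rho_r+\sqrt\tau A_r(x_r-\hat x_r)$. The vector $x_r-\hat x_r$ vanishes at correctly decoded devices, and its entries are at most $2\gamma$ in magnitude. An $m_r\times K$ matrix with i.i.d. $\mathcal{CN}(0,1/m_r)$ entries has squared norm $O(1+K/m_r)$ w.h.p. [20, Theorem 4.4.5]. By (4), $\|A_r\|^2=O(R)$. The total squared error is therefore at most
$$2\varepsilon'm+O(R^2\beta^R)\,m,$$
where the implied constant does not depend on $R$. This proves 2.

Finally, in layer $\ell$ we have w.h.p.
$$\sum_{i,r}x_{i,r}^2\le\big(b(H+\delta)+\theta+4\gamma^2R^2\theta\big)m.$$
For the higher layers, we sum the induction hypothesis over the sub-blocks. This proves 3. $\blacksquare$

### D. Proof of Theorem 1

**(Converse)** Consider a protocol with error probability at most $\epsilon\le1/2$, and put $\phi=H_b(\epsilon)+\epsilon\ln M$. Let $E_i$ be the expected energy of device $i$, and let $Q_j=\sum_{i\le j}g_iE_i$.

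Fix $j$. Condition on all fading coefficients, on the public and base-station randomness, and on the states and private randomness of devices $j+1,\dots,N$. The inputs of those devices are then determined by the past outputs.

The coefficients $h_{i,t}$ are independent, have mean zero, and are independent of the inputs at time $t$. The first $j$ devices therefore have total received power $\sum_{i\le j}g_i\mathbb E|X_{i,t}|^2$ at that time. Fano's inequality, the chain rule, the Gaussian maximum-entropy bound and concavity give
$$jH-N\phi\le I(W_1,\dots,W_j;Y^n\mid\cdot\,)\le n\ln(1+Q_j/n). \tag{6}$$
Thus $Q_j\ge\underline Q_j:=n\big(e^{(jH-N\phi)_+/n}-1\big)$. With the convention $1/g_{N+1}=0$, summation by parts yields
$$\sum_iE_i=\sum_jQ_j\Big(\frac1{g_j}-\frac1{g_{j+1}}\Big)\ge\sum_j\frac{\underline Q_j-\underline Q_{j-1}}{g_j},$$
because the gains are nondecreasing. Dividing by $N$ and letting $N\to\infty$, we obtain, whenever $\phi<H$,
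$$E^*(\mu,\epsilon)\ge H\int_{\phi/H}^1\frac{e^{\mu(Hu-\phi)}}{G(u)}\,du. \tag{7}$$
This tends to (1) as $\epsilon\to0$.

**(Achievability)** Put device $i$ in layer $\ell$ if $\ell N/L<i\le(\ell+1)N/L$. Each layer has $bn+o(n)$ devices, and the gains in layer $\ell$ are at least $G(\ell/L)$. Apply Lemma 3 with $\ell=0$ and $m=n$, taking the receiver noise as the background.

Since $\sum_rx_{i,r}^2$ is bounded, the event on which the lemma fails contributes $o(1)$ to the energy and the error probability. In the limit, the error probability is at most $\varepsilon/\mu$, and
$$E\le\Big(H+\delta+\frac\varepsilon b\Big)\frac1L\sum_{\ell=0}^{L-1}\frac{(1-\eta)^{-(\ell+1)}}{G(\ell/L)}.$$
Letting $\varepsilon\to0$, then $L\to\infty$, then $\delta\to0$ gives (1).

Each device receives a bounded number of symbols from a finite alphabet. The receiver performs matched filtering, reconstruction and bounded-size table look-ups, which take $O(Nn)$ operations in total. $\blacksquare$

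**Remark 2 (Slower fading).** The converse needs only that the coefficients at time $t$ be independent, have mean zero and unit variance, and be independent of the inputs at time $t$. Achievability needs only Gaussian signatures. Hence it holds for any phase process that is known to the base station and independent of the states, the spreading symbols and the noise. In particular, it holds on the static channel $h_{i,t}\equiv1$. There the devices can also beamform, which increases the long-message sum capacity by a factor of at most about 1.54 [13]. We do not determine the fixed-payload limit in that case.

## IV. Correlated Payloads and Arrivals

Sensors that observe a common event wake up together and report related values. We now allow such dependence. The protocol is different from that of Section III, and we make no claim about its complexity.

**Theorem 2.** Let $G\equiv1$. Let $W=(W_1,\dots,W_N)$ have any joint law $P_N$ such that $-\frac1N\ln P_N(W)\to H>0$ in probability. Then
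$$E^*(\mu)=\frac{e^{\mu H}-1}{\mu}.$$

*Proof.* **(Converse)** Since the alphabet is fixed, the variables $-\frac1N\ln P_N(W)$ have bounded second moments. Hence the entropy of $W$ is $NH+o(N)$. The argument for (6), with $j=N$, gives the lower bound.

**(Achievability)** Fix $\varepsilon>0$ and $P$ with $\ln(1+P)>\mu H$. Write $a_{i,t}=h_{i,t}s_{i,t}$.

Before each channel use, the base station computes the posterior of $W$ given the past outputs and signatures. It selects the label bit $f$ that maximizes the total posterior variance $V=\sum_i\operatorname{Var}f(W_i)$. Let $B=(f(W_i))_i$, with posterior mean $\bar B$ and covariance matrix $\Sigma$. There are three cases.

- *Stop.* If $V\le\varepsilon N$, all devices remain silent from then on. Every label bit is estimated by the sign of its posterior mean.
- *Probe.* Otherwise, if the Frobenius norm satisfies $\|\Sigma\|_F>N^{3/4}$, the device $i$ that maximizes $\sum_j\Sigma_{ij}^2$ sends $s_{i,t}B_i$. The others are silent.
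- *Regular step.* Otherwise, each device $i$ sends $s_{i,t}x_i$, where $x=\sqrt{P/V}\,(B-\bar B)$.

*Probes are rare.* This is a version of the pinning argument of [21]. Let $\Phi\le dN$ be the sum of the posterior variances of all label bits. It is a nonnegative supermartingale.

In a probe, $\psi=\operatorname{sign}\operatorname{Re}(a_{i,t}^*Y_t)$ has conditional mean $c_0B_i$ given $W$ and the past, where $c_0>0$ is an absolute constant. The expected posterior variance of $B_j$ therefore falls by at least
$$\operatorname{Cov}(B_j,\psi)^2=c_0^2\Sigma_{ij}^2.$$
Summing over $j$, the expected value of $\Phi$ falls by at least $c_0^2\|\Sigma\|_F^2/N\ge c_0^2\sqrt N$. The expected number of probes is thus $O(\sqrt N)$.

*Regular steps carry the full Gaussian information.* Condition on the past. Then $\mathbb E\|x\|^2=P$ and $\|x\|^2\le4P/\varepsilon$. Also,
$$\|x\|^2=(P/V)\big(N-2\bar B^TB+\|\bar B\|^2\big).$$
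If $x'$ is an independent posterior copy of $x$, it follows that
$$\operatorname{Var}\|x\|^2\le4P^2\varepsilon^{-2}N^{-1/4},\qquad\mathbb E(x^Tx')^2\le P^2\varepsilon^{-2}N^{-1/2}. \tag{8}$$

We now follow the argument of Diaconis and Freedman [22]. Let $\chi_a(z)$, $z\in\mathbb C$, be the characteristic function of $\sum_ia_{i,t}x_i$ given the signatures. Averaging over the signatures gives
$$\mathbb E\chi_a(z)=\mathbb Ee^{-|z|^2\|x\|^2/4},\qquad\mathbb E|\chi_a(z)|^2=\mathbb Ee^{-|z|^2\|x-x'\|^2/4}.$$
By (8), $\|x\|^2\to P$ and $\|x-x'\|^2\to2P$ in probability. Hence $\chi_a(z)\to e^{-|z|^2P/4}$ in $L^2$ for each $z$. The conditional law of the received signal therefore converges weakly, in probability, to $\mathcal{CN}(0,P)$.

Let $I_t$ be the mutual information between $W$ and $Y_t$ given the current signatures, evaluated at the realized past. Mutual information is nonnegative and lower semicontinuous under weak convergence [23]. Fatou's lemma gives
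$$I_t\ge\ln(1+P)-o(1) \tag{9}$$
in every regular step. The $o(1)$ term is uniform over posteriors, because (8) is uniform.

*The protocol stops in time.* Let $\pi_n$ be the final posterior and $\varphi$ the $\mathcal{CN}(0,1)$ density. Let $p_t$ be the density of $Y_t$ given the past and the current signatures. By Bayes' rule,
$$\ln\frac{\pi_n(W)}{P_N(W)}=\sum_{t=1}^n\ln\varphi(Z_t)-\sum_{t=1}^n\ln p_t(Y_t). \tag{10}$$
The terms of the first sum are i.i.d. with mean $-\ln(\pi e)$. Given the base station's past, $-\ln p_t(Y_t)$ has mean $\ln(\pi e)+I_t$. Its second moment is bounded, because Jensen's inequality gives
$$\ln\pi\le-\ln p_t(Y_t)\le\ln\pi+\mathbb E_{x'}\Big|Y_t-\sum_ia_{i,t}x_i'\Big|^2,$$
and the input vectors have bounded norm in all three cases. By the weak law of large numbers for martingales, (10) equals $\sum_tI_t+o(N)$ in probability.

The left side of (10) is at most $-\ln P_N(W)=NH+o(N)$ in probability. If the protocol does not stop, all but $o(N)$ steps are regular, again in probability. Then (9) gives
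$$\sum_tI_t\ge\frac N\mu\ln(1+P)-o(N).$$
Since $\ln(1+P)>\mu H$, the probability of not stopping tends to zero.

When the protocol stops, the error probability of each label bit is at most half its posterior variance. The error probability per device is therefore at most $d\varepsilon/2+o(1)$. The energy per device is at most $P/\mu+o(1)$. Letting $\varepsilon\to0$ and $P\downarrow e^{\mu H}-1$ completes the proof. $\blacksquare$

## V. Numerical Results

Consider one-bit payloads, equal gains and $\epsilon=10^{-3}$. Theorem 1 and (7) bound the interactive optimum on both sides.

Without feedback, reveal all other states to the receiver. Binary detection and Jensen's inequality then give the usual single-user bound $\epsilon\ge Q(\sqrt{2E})$, where $Q$ is the Gaussian tail function. Thus every one-stage design needs $E_b/N_0\ge6.789$ dB, at any load.

**Table II: Minimum $E_b/N_0$ for one-bit payloads at $\epsilon=10^{-3}$**

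| $S$ (bits per channel use) | Interactive, lower bound | Interactive, achievable | Saving over every one-stage design |
|---|---|---|---|
| 0.1 | $-1.50$ dB | $-1.44$ dB | at least 8.2 dB |
| 1 | $-0.08$ dB | $0$ dB | at least 6.7 dB |
| 2 | $1.66$ dB | $1.76$ dB | at least 5.0 dB |

The interactive optimum is determined to about 0.1 dB at this error probability. The saving grows without bound as $\epsilon\to0$.

## VI. One-Stage Versus Interactive Transmission

The comparison in [1] favors one-stage transmission for short payloads, because signaling overhead dominates. Our results describe the other side of that comparison. In uplink energy, interaction is most valuable for the shortest payloads, and it removes their penalty completely.

The contrast is sharper when every device must be decoded correctly. Without feedback, this requires unbounded energy per bit at any positive device density [3], [7]. With feedback, it costs no additional energy. The proof is in the Appendix.

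**Corollary 1 (Joint reliability).** The minimum energy (1) is unchanged if we require $\mathbb P(\hat W_i=W_i\text{ for all }i)\to1$.

**Remark 3 (Idle devices).** With random arrivals, a finite limit is possible only because an idle device may correct a false detection. Suppose instead that idle devices must be silent. By the chain rule, the relative entropy between the base station's observations under $W_i=w$ and under $W_i=\text{idle}$ is at most $g_i$ times the expected energy of device $i$ in state $w$. Bounded energy then keeps the error probability away from zero. If idle devices sleep, Theorem 1 applies to the data stage, once the active devices have been identified.

## VII. Conclusion

We determined the minimum energy of interactive multiple access over a fading uplink for every payload size and every load. It equals the Shannon limit for long payloads, and it is approached with matched filters, successive cancellation and finitely many feedback bits per device. With equal gains, correlated payloads and arrivals enter only through their joint entropy.

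Three questions remain. The first is the tradeoff between uplink energy and downlink signaling, since our constants are large and were not optimized. The second is whether short payloads can also obtain the full beamforming gain on a static channel. The third is the exact limit at a fixed error probability when idle devices must remain silent.

## Appendix: Proof of Corollary 1

The converse follows from Theorem 1. For achievability, first run the protocol of Theorem 1, so that at most $\varepsilon N$ decisions are wrong with probability $1-e^{-\Omega(N)}$. We then correct each of the $d$ label bits separately.

Before each correction stage, the base station announces its current estimates. Let $F\in\{0,1\}^N$ mark the devices whose bit is wrong. Only these devices transmit, each with expected received energy $\Lambda$ spread over $m$ channel uses. The output is
$$y=\sqrt\Lambda\,AF+Z,$$
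with $A$ as in Lemma 2. The base station flips bit $i$ if $\operatorname{Re}(A^*y)_i>\sqrt\Lambda/2$.

*Halving stages.* Suppose $F$ has at most $s$ ones, where $\sqrt N\le s\le N$. Take $\Lambda=48\ln(16N/s)$ and $m=\lceil s\Lambda\rceil$. W.h.p. $\|y\|^2\le3m$. By Lemma 2 with $\rho=0$, a bit remains or becomes wrong only if
$$\sqrt{3/2}\,|\xi_i|\ge\sqrt\Lambda/4\qquad\text{or}\qquad|\Delta_i|\ge\sqrt\Lambda/4.$$
The first event has probability at most $2e^{-\Lambda/48}=s/(8N)$, independently across devices. It therefore affects at most $s/4$ devices with probability $1-e^{-\Omega(s)}$. With $\nu=1/12$, the second event affects at most $16\nu^2m/\Lambda\le s/4$ devices w.h.p. So the stage leaves at most $s/2$ errors.

We start from $s=\varepsilon N$ and repeat until $s\le\sqrt N$. The total failure probability is $e^{-\Omega(\sqrt N)}$.

*Final stage.* Take $\Lambda=128\ln N$ and $m=\lceil\sqrt N\Lambda\rceil$. Given column $A_i$, the statistic for device $i$ is Gaussian, with mean $\sqrt\Lambda F_i\|A_i\|^2$ and variance at most $\|A_i\|^2$. W.h.p. all columns satisfy $3/4\le\|A_i\|^2\le2$. For such a column, the error probability is at most $2e^{-\Lambda/64}=2N^{-2}$. By the union bound, all bits are correct with probability tending to one.

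*Cost.* The stages use $O(\varepsilon\ln(1/\varepsilon))N+o(N)$ channel uses. Since $g_i\ge G(0)$, their expected energy is of the same order when no stage before the final one fails. After such a failure, they use at most $O(N\ln^2N)$ expected energy, but this occurs with probability $e^{-\Omega(\sqrt N)}$.

To make room for the correction stages, we run the first protocol at a slightly higher load. Since (1) is continuous in $\mu$, letting $\varepsilon\to0$ proves the corollary. $\blacksquare$
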